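\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern, amsmath, amssymb, amsthm, dsfont}
\numberwithin{equation}{section}

\newcommand{\MR}{\mathit{MR}}
\newcommand{\1}{\mathds{1}}
\newcommand{\R}{\mathds{R}}
\newcommand{\N}{\mathds{N}}
\newcommand{\Z}{\mathds{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Cone}{\mathcal{K}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\mid}{\,\vert\,}
\newcommand\norm[1]{\lVert #1 \rVert}
\newcommand\abs[1]{\lvert #1 \rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\allowdisplaybreaks
\title{Non-Autonomous Forms and Strict Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove the strong maximum principle and a Perron--Frobenius theorem for
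parabolic equations governed by non-autonomous forms on an arbitrary space
$H=L^2(X)$. The form $\fra(t,\cdot,\cdot)\colon V\times V\to\R$ is bounded,
$H$-elliptic, measurable in time, and satisfies the Beurling--Deny--Ouhabaz
condition for the positive cone. It need not be symmetric or local. If $u\ge0$ solves
\[
 u'(t)+\A(t)u(t)=0,
\]
then the sets $\{u(t)>0\}$ form the smallest increasing family which contains the
initial support and is invariant under almost every frozen form. This rests on a
lower bound for positive solutions whose constants do not depend on the underlying
space. If $V$ is irreducible and compactly embedded, we deduce that every such form
has an exponentially separated principal Floquet bundle, with a uniform gap. A second
version covers jump operators and diffusions in infinite dimensions.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
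\section{Introduction}

This article carries the Perron--Frobenius theory of forms over to equations
\begin{equation}\label{eq:CP}
 u'(t)+\A(t)u(t)=0
\end{equation}
which depend merely measurably on time. Here $H=L^2(X)$ is real,
$V\overset{d}{\hookrightarrow}H$, and $\A(t)\colon V\to V'$ comes from a bounded
$H$-elliptic non-autonomous form $\fra$ (the definitions are recalled in
Section~\ref{sec:prelim}). By Lions' theorem the solutions are given by an evolution
family, $u(t)=U(t,s)u(s)$. We call $\fra$ \emph{positive} if
\begin{equation}\label{eq:BD}
 v^+\in V\quad\text{and}\quad\fra(t,v^+,v^-)\le0\qquad\text{for all $v\in V$ and all $t$}.
\end{equation}
The invariance criteria of Arendt, Dier and Ouhabaz \cite{ADO14} and of Dier
\cite{Die16} show that \eqref{eq:BD} implies $U(t,s)\ge0$. This is the weak maximum
principle. For autonomous forms much more is known. A form is called irreducible if
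its semigroup leaves no non-trivial subspace $L^2(S)$ invariant, a property which can
be read off from the form.

\begin{theorem}[{\cite[Section~2.2]{Ouh05}, \cite[Theorem~3]{MR83}; see also \cite{AEG20}}]\label{thm:aut}
Let $\fra$ be autonomous, positive and irreducible. Then $e^{-t\A}g>0$ a.e.\ whenever
$t>0$ and $0\le g\ne0$. If $V$ is compactly embedded in $H$, then for some
$\lambda\in\R$ the operators $e^{\lambda t}e^{-t\A}$ converge exponentially fast to a
projection of rank one.
\end{theorem}

The proof uses holomorphy in time and spectral theory, and neither is available for
\eqref{eq:CP}. In fact a non-zero solution can vanish identically in finite time,
even if $\fra$ is positive and symmetric \cite{Mil74}.

The usual substitute is a Harnack inequality. It gives strict positivity for
uniformly parabolic equations \cite{Mos64}, and for local forms under volume
doubling, a Poincar\'e inequality and structural conditions on the skew part
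\cite{LSC20}. The counterpart of the second assertion is called exponential
separation. It was established for strongly positive compact maps in \cite{PT93}, for
second order equations with bounded measurable coefficients by means of Harnack
inequalities in \cite{Hus06,HPS07,Hus08}, and under a focusing hypothesis in
\cite{MS13}. For abstract forms, Laasri and Mugnolo \cite[Section~3]{LM18} treat the
case in which all $\A(t)$ have the same principal eigenvector, and so do their
adjoints. To our knowledge, neither assertion of Theorem~\ref{thm:aut} was available
for general non-autonomous forms. We prove both.

In Section~\ref{sec:lower} we show that for a positive coercive form, with bound $M$
and coercivity constant $\alpha$, every solution $u\ge0$ satisfies
\[
 \norm{(f-e^Ku(t))^+}_H\le\norm{(f-u(s))^+}_H
 +CK^{-\theta}\big(\norm f_H^2+M(t-s)\norm f_V^2\big)^{1/2}
\]
for all $s<t$, $K>0$ and $0\le f\in V$. The constants $C,\theta>0$ depend only on
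$M/\alpha$. Hence a positive solution starting in $V$ decays at most like
$\exp(-Ct^\gamma)$, and this is optimal up to the value of $\gamma$. This estimate is
the heart of the paper. Its proof combines a one-sided bound for half a time
derivative with a recursion in which the comparison function $f$ is replaced by
functions built from the solution.

In Section~\ref{sec:smp} we determine the set $\{u(t)>0\}$ exactly, for every
positive form. In particular $U(t,s)$ is positivity improving as soon as the frozen
forms are irreducible on a non-null set of times in $(s,t)$. A strong comparison
principle for semilinear equations follows.

In Section~\ref{sec:sep} we prove exponential separation. If $V$ is compactly
embedded, it holds for all positive forms on $V$ if and only if no non-trivial
indicator function multiplies $V$ into itself. The gap then depends on the form only
through its boundedness and ellipticity constants. There is also a version without
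compactness. Section~\ref{sec:ex} contains examples, including some in which Harnack's
inequality fails.

Several classical ideas enter the proofs. These are De Giorgi's pigeonhole argument
over levels, the principle that half a derivative in $L^2$ excludes jumps (compare
\cite{Bre02}), penalization for parabolic obstacle problems \cite{MP77}, and the
combination of two norms in the proof of Harris' theorem in \cite{HM11}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

Let $(X,\mu)$ be a $\sigma$-finite measure space with $\mu\neq0$ and let
$H=L^2(X;\R)$, with norm $\norm\cdot$ and scalar product $(\cdot\mid\cdot)$. Relations
between subsets of $X$ are understood up to null sets. Let $V$ be a separable Hilbert
space which is continuously and densely embedded in $H$. The positive cones are $H_+$
and $V_+$, and the closed unit balls are $B_H$ and $B_V$. We often use that a sequence
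which is bounded in $V$ and converges in $H$ converges weakly in $V$. The same holds
for $L^2(J;V)$ and $L^2(J;H)$.

Let $I$ be an interval. By a \emph{form} we mean a map
$\fra\colon I\times V\times V\to\R$ which is measurable in $t$, bilinear in the other
variables, and satisfies
\[
 \abs{\fra(t,v,w)}\le M\norm v_V\norm w_V,\qquad
 \fra(t,v,v)+\omega\norm v^2\ge\alpha\norm v_V^2
\]
with constants $M,\alpha>0$ and $\omega\ge0$. It is \emph{coercive} if $\omega=0$. Put
$\A(t)v=\fra(t,v,\cdot)$. For a compact interval $J\subset I$ let
\[
 \MR(J)=H^1(J;V')\cap L^2(J;V)\subset C(J;H).
\]
A \emph{solution} on $J$ is a function $u\in\MR(J)$ which satisfies \eqref{eq:CP}. By
Lions' theorem \cite[p.~106]{Sho97} there is exactly one for each initial value in
$H$, and this defines $U(t,s)$. We also need the following two results.

\begin{lemma}[{\cite[Lemma~3.6 and Proposition~5.1]{Die16}}]\label{lem:Dier}
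\emph{(a)} Let $P$ be the orthogonal projection onto a closed convex subset of $H$,
and let $z\in\MR(J)$ with $Pz\in L^2(J;V)$. Then $\norm{z-Pz}^2$ is absolutely
continuous with derivative $2\langle z',z-Pz\rangle$.

\emph{(b)} Let $F\colon J\times H\to V'$ be Lipschitz in the second variable,
uniformly in the first, with $F(\cdot,v)\in L^2(J;V')$ for $v\in H$. Then
$z'+\A z=F(\cdot,z)$ has a unique solution in $\MR(J)$ for each initial value in $H$.
\end{lemma}

From now on $\fra$ is positive, so that $U(t,s)\ge0$. Multiplying solutions by
$e^{-\omega t}$ corresponds to adding $\omega(\cdot\mid\cdot)$ to $\fra$. This makes
the form coercive and keeps it positive.

For coercive $\fra$ we have $\alpha\norm{v^+}_V^2\le\fra(t,v,v^+)$, and so
$\norm{v^+}_V\le\frac M\alpha\norm v_V$. By Pettis' theorem, $z^+\in L^2(J;V)$ whenever
$z\in L^2(J;V)$. Thus Lemma~\ref{lem:Dier}(a) gives
$(\norm{z^+}^2)'=2\langle z',z^+\rangle$ for $z\in\MR(J)$. Moreover, \eqref{eq:BD} and
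bilinearity show that for elements of $V$
\begin{equation}\label{eq:mono}
 0\le-\fra(t,v_1,w_1)\le-\fra(t,v,w)\quad\text{if }0\le v_1\le v,\ 0\le w_1\le w,\ v\wedge w=0.
\end{equation}

\begin{lemma}\label{lem:energy}
Let $\fra$ be coercive, let $u$ be a solution on $[s,t]$, $f\in V$ and $w=(f-u)^+$.
With $c=\frac{M^2}\alpha(t-s)\norm f_V^2$ we have
\begin{gather}
 \norm{u(t)-f}^2+\alpha\int_s^t\norm{u-f}_V^2\dd r\le\norm{u(s)-f}^2+c,\label{eq:en1}\\
 \norm{w(t)}^2+\alpha\int_s^t\norm w_V^2\dd r
 +2\int_s^t\abs{\fra(r,(u-f)^+,w)}\dd r\le\norm{w(s)}^2+c.\label{eq:en2}
\end{gather}
\end{lemma}
\begin{proof}
Since $u=f-w+(u-f)^+$,
\[
 (\norm w^2)'=2\fra(r,u,w)=2\fra(r,f,w)-2\fra(r,w,w)+2\fra(r,(u-f)^+,w).
\]
The last term is non-positive, and
$2\fra(r,f,w)\le\alpha\norm w_V^2+\frac{M^2}\alpha\norm f_V^2$. This gives
\eqref{eq:en2}. Testing with $u-f$ gives \eqref{eq:en1} in the same way.
\end{proof}

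%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Persistence of positivity}\label{sec:lower}

Let $\fra$ be a positive coercive form. By \eqref{eq:en2}, a solution which starts
above $f$ stays nearly above $f$ for a short time. The main result of this section
says that after multiplication by a large constant it does so for as long as we wish.

\begin{theorem}\label{thm:persist}
There are $C,\theta>0$, depending only on $M/\alpha$, such that for every solution
$u\ge0$ on $[s,t]$, every $f\in V_+$ and every $K>0$
\begin{equation}\label{eq:persist}
 \norm{(f-e^Ku(t))^+}\le\norm{(f-u(s))^+}
 +CK^{-\theta}\big(\norm f^2+M(t-s)\norm f_V^2\big)^{1/2}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:lower}
There are $C,\gamma>0$, depending only on $M/\alpha$, such that
\[
 (U(t,s)f\mid f)\ge\exp\Big(-C\big(1+M(t-s)\norm f_V^2\big)^\gamma\Big)
 \qquad(f\in V_+,\ \norm f=1).
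\]
\end{corollary}
\begin{proof}
We have $e^K(U(t,s)f\mid f)\ge1-\norm{(f-e^KU(t,s)f)^+}$. Choose $K$ so that the last
term in \eqref{eq:persist} equals $\frac12$.
\end{proof}

The exponent $\gamma$ must tend to infinity with $M/\alpha$, even for autonomous
forms. To see this, let $0<\beta<1$, $V=H^{\beta/2}(\R)$ and
$\fra(v,w)=\int(1+(i\xi)^\beta)\hat v\overline{\hat w}\dd\xi$. The semigroup is
$e^{-t}$ times convolution with the probability measure $\pi_t$ on $[0,\infty)$ whose
Laplace transform is $e^{-t\lambda^\beta}$. In particular the form is positive. For
$f$ supported in $[0,1]$ with $\norm f=1$ we get
\[
 (U(t,0)f\mid f)\le\pi_t([0,1])\le\inf_{\lambda>0}e^{\lambda-t\lambda^\beta}
 =\exp\big(-c_\beta t^{1/(1-\beta)}\big).
\]
We do not determine the best value of $\gamma$.

The rest of the section is devoted to the proof of Theorem~\ref{thm:persist}. We take
the symmetric part of $\fra(t_0,\cdot,\cdot)$, for some fixed $t_0$, as the scalar
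product of $V$. The new norm is at most $\sqrt M$ times the old one, and the constants
of $\fra$ become $M/\alpha$ and $\alpha/M$. Now $(v^+\mid v^-)_V\le0$. Hence
$\norm{v^+}_V\le\norm v_V$, and the Riesz isomorphism $\Lambda\colon V\to V'$ gives
rise to a positive self-adjoint semigroup $e^{-r\Lambda}$ on $H$. Constants $C$ depend
only on the original quotient $M/\alpha$. For a compact interval $J$ we denote its
left and right half by $J^-$ and $J^+$, and we put
\[
 E(J,f)=\norm f^2+\abs J\,\norm f_V^2 .
\]

The first lemma controls the downward motion of a truncated solution. It is essential
that the bound does not depend on the size of $u$.

\begin{lemma}\label{lem:half}
Let $u\ge0$ be a solution on $J$, $f\in V_+$ and $v=f\wedge u$. Then
\[
 \int_J\norm v_V^2\dd t+
 \iint_{s,t\in J,\ s<t}\frac{\norm{(v(s)-v(t))^+}^2}{(t-s)^2}\dd s\dd t\le CE(J,f).
\]
\end{lemma}
\begin{proof}
The first term is bounded by \eqref{eq:en2}, since $v=f-(f-u)^+$. Denote the double
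integral by $N(v)$.

a) Let $z\in\MR(J)$ with $0\le z'+\A z\in L^2(J;H)$. We claim that
$N(z)\le C\norm z_{L^2(J;V)}^2$. Extend $G=(\Lambda-\A)z$ by zero to $\R$ and define
$y$ by $\hat y(\xi)=(i\xi+\Lambda)^{-1}\hat G(\xi)$, so that $y'+\Lambda y=G$. By the
spectral theorem, $\norm{\hat y}_V^2$ and $\abs\xi\norm{\hat y}^2$ are both at most
$\norm{\hat G}_{V'}^2$. So Plancherel's theorem gives
\[
 \norm y_{L^2(\R;V)}^2+\iint_{\R^2}\frac{\norm{y(s)-y(t)}^2}{(t-s)^2}\dd s\dd t
 \le C\norm z_{L^2(J;V)}^2 .
\]
The function $p=z-y$ satisfies $p'+\Lambda p=z'+\A z\ge0$ on $J$. By Duhamel's
formula, $p(t)\ge e^{-(t-s)\Lambda}p(s)$. Therefore
\[
 (z(s)-z(t))^+\le\abs{y(s)-y(t)}+\abs{(1-e^{-(t-s)\Lambda})p(s)}.
\]
The claim follows because
$\int_0^\infty\norm{(1-e^{-r\Lambda})g}^2r^{-2}\dd r\le2\norm g_V^2$ for $g\in V$.

b) By Lemma~\ref{lem:Dier}(b) there is $z_n\in\MR(J)$ with initial value $0$ and
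\[
 z_n'+\A z_n=n(v-z_n)^+ .
\]
The right hand side vanishes where $z_n>u$. Testing the equation for $z_n-u$ with
$(z_n-u)^+$ thus gives $z_n\le u$. Testing the equation for $z_n$ with $z_n-f$, and
using $f-z_n\ge v-z_n$, we obtain
\[
 \int_J\norm{z_n-f}_V^2\dd t+n\int_J\norm{(v-z_n)^+}^2\dd t\le CE(J,f).
\]
Hence $f\wedge z_n=v\wedge z_n\to v$ in $L^2(J;H)$. By a) we have
$N(f\wedge z_n)\le N(z_n)\le CE(J,f)$, and Fatou's lemma completes the proof.
\end{proof}

Next we construct new comparison functions from $v$. For $j\ge0$ divide $J$ into
consecutive intervals $J_{j,1},\dots,J_{j,2^{j+1}}$ of equal length. Let $\Q_j$ be the
set of all unions $J_{j,i}\cup J_{j,i+1}$. For $Q\in\Q_j$ put
\[
 g_Q=\Big(\frac4{\abs Q^2}\int_{Q^+}\!\int_{Q^-}(v(s)-v(t))\dd s\dd t\Big)^+,\quad
 h_Q=\frac4{\abs Q^2}\int_{Q^+}\!\int_{Q^-}(v(s)-v(t))^+\dd s\dd t .
\]
These functions belong to $V$, and $0\le g_Q\le h_Q\le f$.

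\begin{lemma}\label{lem:barrier}
In the situation of Lemma~\ref{lem:half},
\[
 \sum_{j\ge0}\sum_{Q\in\Q_j}E(Q,g_Q)\le CE(J,f),\qquad
 \sup_{j\ge0}\sum_{Q\in\Q_j}E(Q,h_Q)\le CE(J,f).
\]
\end{lemma}
\begin{proof}
Almost every pair $s<t$ lies in $Q^-\times Q^+$ for at most one $Q$ in each $\Q_j$,
and then $\abs Q\ge t-s$. Jensen's inequality and a geometric series give
\[
 \sum_j\sum_{Q\in\Q_j}\norm{g_Q}^2\le\sum_j\sum_{Q\in\Q_j}\norm{h_Q}^2\le CN(v).
\]
Moreover $\abs Q\norm{h_Q}_V^2\le4\int_Q\norm v_V^2\dd t$. With Lemma~\ref{lem:half}
this proves the second assertion.

For $z\in L^2(J;V)$ let $D_jz$ be the step function whose value on $J_{j,i}$ is the
mean of $z$ over $J_{j,i}$ minus the mean over $J_{j,i+1}$, and which is $0$ on the
last interval. Then
$\sum_{Q\in\Q_j}\abs Q\norm{g_Q}_V^2\le2\norm{D_jv}_{L^2(J;V)}^2$. Write the Haar
expansion of $v$ as a constant plus $\sum_{k\ge0}v_k$, where $v_k$ is constant on each
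$J_{k,i}$. For $k>j$ we have $D_jv_k=0$. For $k\le j$, the function $D_jv_k$ is
non-zero only on the last interval of generation $j$ inside each $J_{k,i}$. Hence
\[
 \norm{D_jv}_{L^2(J;V)}\le2\sum_{k\le j}2^{(k-j)/2}\norm{v_k}_{L^2(J;V)}.
\]
By Young's inequality and orthogonality,
$\sum_j\norm{D_jv}_{L^2(J;V)}^2\le C\norm v_{L^2(J;V)}^2$. The first assertion follows.
\end{proof}

The following elementary lemma will show that a drop of $u$ is seen at each finer
scale, either as a steep drop or as many shallow ones.

\begin{lemma}\label{lem:comb}
Let $y_i,z_i,\tau_i\in[0,1]$, $1\le i\le2n$, satisfy $y_i\ge1-\tau_i-\frac1{16}$ and
$z_i\ge\tau_i-\frac1{16}$. Let $d>0$ be such that $\frac1n\sum_{i\le n}y_i$ and
$\frac1n\sum_{i>n}z_i$ are both at least $d+\frac18$. Put
$d_i=(y_i\wedge z_{i+1}-\frac18)^+$ and $c_i=(\tau_{i+1}-\tau_i)^+$. Then
\[
 \sum_{i=1}^{2n-1}d_i\Big(c_i+\frac1n\Big)\ge\frac d{24}.
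\]
\end{lemma}
\begin{proof}
Note that $\tau_i\le\frac23$ implies $y_i\ge\frac14$, and $\tau_i\ge\frac13$ implies
$z_i\ge\frac14$.

Suppose first that $\tau_k\le\frac13$ and $\tau_{k'}\ge\frac23$ for some $k<k'$. The
truncation of $(\tau_i)$ to $[\frac13,\frac23]$ rises by $\frac13$ from $k$ to $k'$.
If it rises from $i$ to $i+1$, then it does so by at most $c_i$, and $d_i\ge\frac18$.
Thus $\sum d_ic_i\ge\frac1{24}\ge\frac d{24}$.

Otherwise let $l$ be the first index with $\tau_l\le\frac13$, and $l=2n+1$ if there is
none. Then $z_i\ge\frac14$ for $i<l$ and $y_i\ge\frac14$ for $i\ge l$. With
$\eta_i=(y_i-\frac18)^+$ and $\zeta_i=(z_{i+1}-\frac18)^+$ we have
\[
 d_i=\eta_i\wedge\zeta_i,\qquad\sum_{i\le n}\eta_i\ge nd,\qquad\sum_{i\ge n}\zeta_i\ge nd .
\]
Moreover $d_i\ge\eta_i/8$ for $i\le l-2$, and $d_i\ge\zeta_i/8$ for $i\ge l$. We use
the first sum if $l\ge n+2$ and the second if $l\le n$. If $l=n+1$, we use the first
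or the second according to whether $d_n=\eta_n$ or $d_n=\zeta_n$. In each case
$\sum d_i\ge nd/8$.
\end{proof}

We now measure drops. Let $u\ge0$ be a solution on $J$, regarded as a measurable
function on $J\times X$, and let $f\in V_+$. For $x\in X$ let
\[
 b^-=\frac{\abs{\{s\in J^-:u(s,x)\ge f(x)\}}}{\abs{J^-}},\qquad
 b^+=\frac{\abs{\{t\in J^+:u(t,x)\le e^{-K}f(x)\}}}{\abs{J^+}},
\]
and put $d_K(J,u,f)(x)=(b^-\wedge b^+-\frac18)^+$. Let $\Psi(K)$ be the least constant
such that
\[
 \int_Xf^2\,d_K(J,u,f)\dd\mu\le\Psi(K)E(J,f)
\]
for all such $J\subset I$, $u$ and $f$. The function $\Psi$ is non-increasing and
$\Psi\le1$.

\begin{proposition}\label{prop:drop}
There is $\sigma\in(0,1]$, depending only on $M/\alpha$, such that
$\Psi(K)\le CK^{-\sigma}$ for all $K>0$.
\end{proposition}
\begin{proof}
Let $m\in\N$, $R=2^{m+7}$ and $L\ge\log R$. We show that
\begin{equation}\label{eq:rec}
 \Psi(2RL)\le Cm^{-1/2}\Psi(L),
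\end{equation}
with $C$ independent of $m$. If we then fix $m$ so that $Cm^{-1/2}\le\frac12$,
iteration gives the assertion with $\sigma=1/(m+8)$.

Let $J,u,f$ be given. For $r=1,\dots,R$ put $u_r=e^{2(r-1)L}u$ and $v_r=f\wedge u_r$.
With the functions $g_Q,h_Q$ built from $v_r$, define
\begin{multline*}
 \Phi_r=\sqrt m\sum_{j=1}^m\sum_{Q\in\Q_j}g_Q^2\,d_L(Q,u_r,g_Q)\\
 +128^2\sum_{j=1}^m\big(m^{-1/2}+2^{1-j}\big)\sum_{Q\in\Q_j}h_Q^2\,d_L(Q,u_r,h_Q).
\end{multline*}
By the definition of $\Psi$ and Lemma~\ref{lem:barrier},
\begin{equation}\label{eq:Phi}
 \int_X\Phi_r\dd\mu\le C\sqrt m\,\Psi(L)E(J,f).
\end{equation}

Fix $x$ with $f(x)>0$ and $d:=d_{2RL}(J,u,f)(x)>0$. We omit $x$ from the notation. The
sets $T_r=\{t\in J:e^{-2L}f<u_r(t)<f\}$ are pairwise disjoint, so
$\abs{T_r}\le2\abs J/R$ for at least $R/2$ values of $r$. Take such an $r$, let
$1\le j\le m$ and $n=2^j$. Then $T_r$ occupies at most the fraction $\frac1{32}$ of
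each $J_{j,i}$. Let $y_i$ and $z_i$ be the fractions of $J_{j,i}$ on which $u_r\ge f$
and $u_r\le e^{-2L}f$, respectively. Let $\tau_i$ be the mean of $1-v_r/f$ over
$J_{j,i}$. Then
\[
 y_i+z_i\ge1-\tfrac1{32},\qquad z_i-\tfrac1{32}\le\tau_i\le1-y_i .
\]
Moreover $u\ge f$ implies $u_r\ge f$, and $u\le e^{-2RL}f$ implies $u_r\le e^{-2L}f$.
So Lemma~\ref{lem:comb} applies. Since $c_i\le\sqrt m\,c_i^2+m^{-1/2}$, it gives
\begin{equation}\label{eq:split}
 \frac d{24}\le\sqrt m\sum_{i:\,c_i\ge1/n}c_i^2d_i+\big(m^{-1/2}+2^{1-j}\big)\sum_id_i .
\end{equation}

Let $Q=J_{j,i}\cup J_{j,i+1}$. If $g\in V_+$ satisfies $e^{-L}f\le g\le f$ at the
point $x$, then $d_L(Q,u_r,g)\ge d_i$ at $x$. Recall that $e^{-L}\le2^{-m-7}$. So this
applies to $g_Q=c_if$ when $c_i\ge1/n$. It applies to $h_Q$ when $d_i>0$, because then
$h_Q\ge y_iz_{i+1}(1-e^{-2L})f\ge f/128$. Multiplying \eqref{eq:split} by $f^2$ and
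summing over $j$, we obtain $mf^2d/24\le\Phi_r$.

This holds for at least half of the indices $r$. Hence
\[
 m f^2\,d_{2RL}(J,u,f)\le\frac{48}R\sum_{r=1}^R\Phi_r\quad\text{a.e.\ on }X,
\]
and \eqref{eq:rec} follows from \eqref{eq:Phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:persist}]
Put $E=E([s,t],f)$, $w_0=(f-u)^+$ and $w_1=(f-e^Ku)^+$. Let $k\ge3$ be an integer and
divide $[s,t]$ into $n=k^2$ consecutive intervals $J_1,\dots,J_n$ of equal length. Let
$\bar u_l(x)$ be the smallest median of $u(\cdot,x)$ on $J_l$. Let $O_l$ be the mean of
\[
 \norm{(w_0(r')-w_0(r))^+}^2+\norm{(w_1(r')-w_1(r))^+}^2
\]
over $(r,r')\in J_l\times J_{l+1}$. Lemma~\ref{lem:half}, applied to $u$ and $e^Ku$,
gives $\sum_lO_l\le CE$. So we can choose $i\in\{2,\dots,k+1\}$ and
$j\in\{n-k,\dots,n-1\}$ with $O_{i-1},O_j\le CE/k$. Put $W_0=(f-\bar u_i)^+$ and
$W_1=(f-e^K\bar u_j)^+$.

For a.e.\ $x$ we have $w_0(\cdot,x)\ge W_0(x)$ on at least half of $J_i$. Hence
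$\norm{(W_0-w_0(r))^+}^2\le2O_{i-1}$ for some $r\in J_{i-1}$. Likewise
$w_1(\cdot,x)\le W_1(x)$ on at least half of $J_j$, so
$\norm{(w_1(r')-W_1)^+}^2\le2O_j$ for some $r'\in J_{j+1}$. Both $r-s$ and $t-r'$ are
at most $(t-s)/k$. Thus \eqref{eq:en2} yields
\begin{equation}\label{eq:ends}
 \norm{W_0}\le\norm{w_0(s)}+C\sqrt{E/k},\qquad\norm{w_1(t)}\le\norm{W_1}+C\sqrt{E/k}.
\end{equation}

Outside the set $B=\{f>0,\ \bar u_i\ge e^{-K/2}f,\ \bar u_j\le e^{-K}f\}$ we have
$W_1\le W_0+e^{-K/2}f$. Put $L=K/(2n)$ and $\lambda_l=e^{K/2+(l-i)L}$. At a point of
$B$ we have $\lambda_i\bar u_i\ge f>\lambda_j\bar u_j$. So there is $l$ with
$\lambda_l\bar u_l\ge f>\lambda_{l+1}\bar u_{l+1}$, and then
$d_L(J_l\cup J_{l+1},\lambda_lu,f)\ge\frac38$ at this point. Consequently
$\int_Bf^2\dd\mu\le3n\Psi(L)E$. Together with \eqref{eq:ends} and
Proposition~\ref{prop:drop} this gives
\[
 \norm{w_1(t)}\le\norm{w_0(s)}+C\big(k^{-1/2}+e^{-K/2}+k^2K^{-\sigma/2}\big)\sqrt E .
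\]
For $K\ge1$ take $k=\lceil3K^{\sigma/5}\rceil$ to obtain \eqref{eq:persist} with
$\theta=\sigma/10$. For $K<1$ it suffices to note that $\norm{w_1(t)}\le\norm f$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The strong maximum principle}\label{sec:smp}

Let $\fra$ be a positive form on $I=[a,b]$. A measurable set $S\subset X$ is
\emph{$\fra(t)$-invariant} if
\[
 \1_SV\subset V\quad\text{and}\quad\fra(t,\1_Sv,\1_{X\setminus S}w)=0\qquad(v,w\in V).
\]
By the Beurling--Deny--Ouhabaz criterion, this means that the semigroup of the frozen
form leaves $L^2(S)$ invariant. So $\fra(t,\cdot,\cdot)$ is irreducible if
$\emptyset$ and $X$ are its only invariant sets. We call a family $(S_t)_{t\in I}$
\emph{admissible} if $S_s\subset S_t$ for $s\le t$ and $S_t$ is $\fra(t)$-invariant
for a.e.\ $t$.

\begin{theorem}\label{thm:smp}
Let $u\ge0$ be a solution on $I$. Then the family $S_t=\{u(t)>0\}$ is admissible.
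Every admissible family $(R_t)$ with $S_a\subset R_a$ satisfies $S_t\subset R_t$ for
all $t\in I$.
\end{theorem}

Thus the supports depend only on the initial support and on the invariant sets of the
frozen forms. An operator is \emph{positivity improving} if it maps each
$g\in H_+\setminus\{0\}$ to a function which is strictly positive a.e. The following
consequence is immediate.

\begin{corollary}\label{cor:improving}
The operator $U(b,a)$ is positivity improving if and only if every admissible family
with $\mu(S_a)>0$ satisfies $S_b=X$. This is the case if the set of all $t$ for which
$\fra(t,\cdot,\cdot)$ is irreducible is not a null set.
\end{corollary}

\begin{corollary}\label{cor:semi}
Let $F\colon I\times X\times\R\to\R$ be measurable and uniformly Lipschitz in the last
variable. Let $u_1,u_2\in\MR(I)$ solve $u'+\A u=F(\cdot,\cdot,u)$ with
$u_1(a)\le u_2(a)$. Then $u_1\le u_2$, and the sets $\{u_1(t)<u_2(t)\}$ form the
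smallest admissible family which contains $\{u_1(a)<u_2(a)\}$ at time $a$.
\end{corollary}
\begin{proof}
The difference $u_2-u_1$ is a solution for the form $\fra(t,v,w)-(m(t)v\mid w)$, where
$m\in L^\infty(I\times X)$ is a difference quotient of $F$. This form is positive and
has the same invariant sets as $\fra$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smp}]
We may assume that $\fra$ is coercive. If $Z$ is an indicator function and
$f,Zf\in V$, then
\begin{equation}\label{eq:mult}
 \fra(t,f-Zf,Zf)=0\quad\text{implies}\quad\norm{Zf}_V\le\tfrac M\alpha\norm f_V ,
\end{equation}
because $\alpha\norm{Zf}_V^2\le\fra(t,Zf,Zf)=\fra(t,f,Zf)$. Put $Z(t)=\1_{\{u(t)=0\}}$.

a) \emph{Monotonicity.} Let $s<t$. Letting $K\to\infty$ in \eqref{eq:persist} gives
$\norm{Z(t)f}\le\norm{(f-u(s))^+}$ for $f\in V_+$. Since $V_+$ is dense in $H_+$, we
can let $f\to u(s)$. We get $Z(t)u(s)=0$, that is, $S_s\subset S_t$.

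b) \emph{Invariance.} Let $f,g\in V_+$. By \eqref{eq:en2} the sequence $(f-nu)^+$ is
bounded in $L^2(I;V)$. So $Zf\in L^2(I;V)$ and $(f-nu)^+\rightharpoonup Zf$ in this
space. As $Zf\le(f-nu)^+$, we obtain from \eqref{eq:mono} and \eqref{eq:en2}
\[
 0\le-\int_I\fra(t,(u-\tfrac fn)^+,Zf)\dd t
 \le-\frac1n\int_I\fra(t,(nu-f)^+,(f-nu)^+)\dd t\to0 .
\]
Since $(u-f/n)^+\rightharpoonup u$ in $L^2(I;V)$ and $\fra(t,u,Zf)\le0$, it follows
that $\fra(t,u,Zf)=0$ a.e. By \eqref{eq:mono} also $\fra(t,g\wedge nu,Zf)=0$ a.e. Now
$g\wedge nu\rightharpoonup g-Zg$ in $L^2(I;V)$, so the non-positive function
$\fra(t,g-Zg,Zf)$ has integral zero.

Let $D$ be a countable dense subset of $V_+$. We have shown that for a.e.\ $t$
\[
 Z(t)f\in V\quad\text{and}\quad\fra(t,g-Z(t)g,Z(t)f)=0\qquad(f,g\in D).
\]
Fix such a $t$. If $D\ni f_n\to f$ in $V$, then $Z(t)f_n\rightharpoonup Z(t)f$ in $V$
by \eqref{eq:mult}. So both properties extend to $V_+$, one variable at a time, and
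then to $V$ by linearity. Hence $S_t$ is $\fra(t)$-invariant.

c) \emph{Minimality.} Put $Y(t)=\1_{X\setminus R_t}$, and let $G$ be the set of $t$
for which $R_t$ is $\fra(t)$-invariant. For $t\in G$, multiplication by $Y(t)$ has
norm at most $M/\alpha$ on $V$, by \eqref{eq:mult}. Let $s=t_0<\dots<t_n=t$ be points
of $G$, and let $\pi(r)=t_k$ for $r\in[t_k,t_{k+1})$. As $Y$ is decreasing,
Lemma~\ref{lem:Dier}(a) for the subspaces $L^2(R_{t_k})$ gives
\begin{align*}
 \norm{Y(t)u(t)}^2-\norm{Y(s)u(s)}^2
 &\le\sum_k\big(\norm{Y(t_k)u(t_{k+1})}^2-\norm{Y(t_k)u(t_k)}^2\big)\\
 &=-2\int_s^t\fra\big(r,u(r),Y(\pi(r))u(r)\big)\dd r .
\end{align*}
Being monotone, $Y$ is strongly continuous on $H$ outside a countable set. So
$Y(\pi(r))u(r)\rightharpoonup Y(r)u(r)$ in $V$ for a.e.\ $r$ as the mesh tends to $0$.
By dominated convergence the right hand side tends to
\[
 -2\int_s^t\fra(r,u,Yu)\dd r=-2\int_s^t\fra(r,Yu,Yu)\dd r\le0 .
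\]
Hence $\norm{Y(t)u(t)}\le\norm{Y(a)u(s)}$, which tends to $0$ as $s\downarrow a$. Thus
$Y(t)u(t)=0$ for $t\in G$. For arbitrary $t>a$ we get $Y(t)u(r)=0$ for all $r<t$ in
$G$, and we let $r\uparrow t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exponential separation}\label{sec:sep}

Let $\fra$ be a positive form on $I=\R$. We call $V$ \emph{irreducible} if
$\1_SV\subset V$ holds only for $S=\emptyset$ and $S=X$. Fix $\varphi\in V$ with
$\varphi>0$ a.e.\ and $\norm\varphi=1$. For instance, normalize $\sum2^{-n}\abs{v_n}$
for a dense sequence $(v_n)$ in $B_V$. We consider two alternative hypotheses.

\begin{itemize}
\item[(A)] The space $V$ is irreducible and compactly embedded in $H$.
\item[(B)] For every $\varepsilon>0$ there are $\lambda,\eta>0$ such that
\begin{equation}\label{eq:UI}
 \norm{(\abs v-\lambda\varphi)^+}\le\varepsilon\qquad(v\in B_V)
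\end{equation}
and such that
\begin{equation}\label{eq:irr}
 \norm{\varphi-v-w}-\fra(t,v,w)\ge\eta\qquad(t\in\R)
\end{equation}
whenever $v,w\in\varepsilon^{-1}B_V$ satisfy $0\le v,w\le\varphi$, $v\wedge w=0$ and
$\norm v,\norm w\ge\varepsilon$.
\end{itemize}

Condition \eqref{eq:UI} is uniform integrability, and it follows from compactness of
the embedding. Condition \eqref{eq:irr} says that two disjoint parts of $X$ are
joined either by an intermediate region or by jumps.

\begin{theorem}\label{thm:sep}
Assume \emph{(A)} or \emph{(B)}. Then there are functions $p,q\colon\R\to H$ with
$p(t),q(t)>0$ a.e.\ and
\[
 p(t)=U(t,s)p(s),\qquad q(s)=U(t,s)^*q(t),\qquad(p(t)\mid q(t))=1\qquad(s\le t),
\]
and there are $C,\nu>0$ such that for all $g\in H$ and $s\le t$
\begin{equation}\label{eq:sep}
 \norm{U(t,s)g-(g\mid q(s))\,p(t)}\le Ce^{-\nu(t-s)}\frac{\norm{p(t)}}{\norm{p(s)}}\norm g .
\end{equation}
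Moreover $\norm{p(t)}\norm{q(t)}\le C$, and $\norm{p(t)}\le C\norm{p(s)}$ for
$\abs{t-s}\le1$. Every solution $u\ge0$ on $\R$ whose norm grows at most exponentially
as $t\to-\infty$ is a multiple of $p$. The constants depend only on
$V,H,M,\alpha,\omega$, and in case \emph{(B)} on $\varphi$ and the function
$\varepsilon\mapsto\eta$.
\end{theorem}

\begin{corollary}
If in addition $\fra$ is $\tau$-periodic, then $U(\tau,0)$ has an algebraically simple
eigenvalue $\rho>0$ with a strictly positive eigenfunction. The rest of its spectrum
lies in the disc $\abs z\le e^{-\nu\tau}\rho$.
\end{corollary}
\begin{proof}
By uniqueness, $p(\cdot+\tau)=\rho p$ for some $\rho>0$. By \eqref{eq:sep} the
operators $\rho^{-n}U(\tau,0)^n$ converge at the rate $e^{-\nu n\tau}$ to the
projection $(\cdot\mid q(0))p(0)$.
\end{proof}

Irreducibility cannot be omitted from (A). Suppose that $\1_SV\subset V$ for a
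non-trivial set $S$. By the closed graph theorem,
$\fra(t,\1_Sv,\1_Sw)+\fra(t,\1_{X\setminus S}v,\1_{X\setminus S}w)$ is a positive form.
Its evolution family commutes with $\1_S$. If $p,q$ were as in the theorem and
$g=\1_Sp(s)$, then $c=(g\mid q(s))\in(0,1)$, and the left hand side of \eqref{eq:sep}
would be at least $\min\{c,1-c\}\norm{p(t)}$ for all $t\ge s$.

The theorem is unaffected by the rescaling in Section~\ref{sec:prelim}, so we assume
that $\fra$ is coercive. Then $U(t,s)$ is a contraction. The form
$(t,v,w)\mapsto\fra(-t,w,v)$ satisfies the same hypotheses as $\fra$, and its
evolution family is $U(-s,-t)^*$. In what follows, $T$ stands for any of the operators
$U(s+1,s)$ and $U(s+1,s)^*$, and all constants have the dependence stated in the
theorem. We need two lemmas.

\begin{lemma}\label{lem:smooth}
Let $\tau,\varepsilon>0$. There are $R,\lambda>0$ such that
$U(s+\tau,s)B_H\subset\varepsilon B_H+RB_V$ for all $s$, and
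\[
 \norm{Tg}\le\varepsilon\norm g+\lambda(\abs g\mid\varphi)\qquad(g\in H).
\]
\end{lemma}
\begin{proof}
Let $t=s+\tau$, $h\in B_H$, $u=U(\cdot,s)h$ and $L>0$. By \eqref{eq:en1} we have
$\alpha\int_s^t\norm u_V^2\dd r\le1$. The integral of $(t-r)^{-1}$ over
$[s,t-\tau e^{-L}]$ equals $L$. So this interval contains a point $r$ with
$(t-r)\norm{u(r)}_V^2\le1/(\alpha L)$. Then $\norm{u(r)}_V^2\le e^L/(\alpha\tau L)$,
and \eqref{eq:en1} with $f=u(r)$ gives $\norm{u(t)-u(r)}^2\le M^2/(\alpha^2L)$. For
large $L$ this proves the inclusion.

Combining it with \eqref{eq:UI}, we find $\lambda$ such that
$\norm{(\abs{T^*h}-\lambda\varphi)^+}\le\varepsilon$ for $h\in B_H$. Hence
$(Tg\mid h)\le\varepsilon\norm g+\lambda(\abs g\mid\varphi)$.
\end{proof}

The second lemma takes the place of the weak Harnack inequality. It is here that the
uniformity in Theorem~\ref{thm:persist} is needed.

\begin{lemma}\label{lem:spread}
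For every $\varepsilon\in(0,1)$ there is $\delta=\delta(\varepsilon)>0$ such that
$\norm{(\varphi-\delta^{-1}Tg)^+}\le\varepsilon$ for all $g\in H_+$ with
$\norm{g\wedge\varphi}\ge\varepsilon$.
\end{lemma}
\begin{proof}
It suffices to consider $T=U(1,0)$ and, by positivity, $0\le g\le\varphi$.

\emph{Case} (A). Suppose that no $\delta$ works for all positive coercive forms with
the constants $M,\alpha$. Then there are such forms, with evolution families $U_n$,
and solutions $u_n=U_n(\cdot,0)g_n$ such that
\[
 0\le g_n\le\varphi,\qquad\norm{g_n}\ge\varepsilon,\qquad\norm{(\varphi-nu_n(1))^+}>\varepsilon .
\]
Along a subsequence, $u_n\rightharpoonup u$ in $\MR([0,1])$, and so
$u_n(t)\rightharpoonup u(t)$ in $H$ for each $t$. For $t>0$ this convergence is
strong, by Lemma~\ref{lem:smooth} and compactness. Put $S_t=\{u(t)>0\}$ and
$Z(t)=\1_{X\setminus S_t}$. Estimate \eqref{eq:persist} passes to the limit for
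$0<s<t$. So $S_t$ is increasing on $(0,1]$, as in step a) of the proof of
Theorem~\ref{thm:smp}. Since $(u(0)\mid\varphi)\ge\varepsilon^2$, we have $u(s)\ne0$
for small $s$. Since $\norm{(\varphi-ku(1))^+}\ge\varepsilon$ for all $k$, we have
$S_1\ne X$. Hence $S_t$ is non-trivial for every $t\in(0,1]$.

For $f\in V_+$ the functions $(f-ku_n)^+$ are bounded in $L^2(0,1;V)$, uniformly in
$k$ and $n$, by \eqref{eq:en2}. Thus $Zf\in L^2(0,1;V)$. Let $D$ be a countable dense
subset of $V_+$, and let $t\in(0,1)$ be a Lebesgue point of the $V$-valued function
$Zf$ for all $f\in D$. We show that
\begin{equation}\label{eq:Zbound}
 \norm{Z(t)f}_V\le C\norm f_V\qquad(f\in D).
\end{equation}
This implies $Z(t)V\subset V$, which contradicts (A).

Let $f\in D$ and $z=Z(t)f$. Take $s\in(0,t)$ with $Z(s)f\in V$, and write $f=z+d+h$,
where $d=Z(s)f-z$ and $h=\1_{S_s}f$. Then $(h\mid z)=0$. For every $k$,
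\[
 0\le(U_n(t,s)h\mid z)\le k(u_n(t)\mid z)+\norm{(h-ku_n(s))^+}\norm z .
\]
Letting first $n\to\infty$ and then $k\to\infty$, we see that
$(U_n(t,s)h\mid z)\to0$. The equation and \eqref{eq:en1} give
\[
 \abs{(v-U_n(t,s)v\mid z)}\le M\norm z_V\int_s^t\norm{U_n(r,s)v}_V\dd r
 \le C(t-s)\norm v_V\norm z_V\qquad(v\in V).
\]
We use this for $v=f-d=z+h$ and obtain
\begin{align*}
 \frac\alpha2\int_s^t\norm{U_n(r,s)z}_V^2\dd r
 &\le\tfrac12\big(\norm z^2-\norm{U_n(t,s)z}^2\big)\le(z-U_n(t,s)z\mid z)\\
 &\le C(t-s)\norm{f-d}_V\norm z_V+(U_n(t,s)h\mid z).
\end{align*}
So for suitable $n$ and $r\in(s,t)$, the function $z_s=U_n(r,s)z$ satisfies
\[
 \norm{z_s}_V^2\le C\norm{f-d}_V\norm z_V+(t-s),\qquad\norm{z_s-z}^2\le C(t-s)\norm z_V^2 .
\]
As $t$ is a Lebesgue point, we can let $s\uparrow t$ along a sequence for which
$\norm d_V\to0$. Then $z_s\rightharpoonup z$ in $V$, and \eqref{eq:Zbound} follows.

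\emph{Case} (B). Let $u=U(\cdot,0)g$. Choose $K$ so that the last term in
\eqref{eq:persist} is at most $\varepsilon^2/4$ for $f=\varphi$ and $t-s\le1$. Since
$\norm{\varphi-g}\le(1-\varepsilon^2)^{1/2}\le1-\varepsilon^2/2$, we obtain
\begin{equation}\label{eq:mass}
 \norm{\varphi\wedge e^Ku(t)}\ge\varepsilon^2/4\qquad(0\le t\le1).
\end{equation}
Let $N\ge16e^K/\varepsilon^2$ be an integer, and suppose that
$\norm{(\varphi-e^KN^{N+1}u(1))^+}>\varepsilon$. We derive an upper bound for $N$,
which proves the lemma. For $2\le k\le N+1$ put
\[
 v_k=\varphi\wedge\tfrac1N(N^ku-\varphi)^+,\qquad w_k=(\varphi-N^ku)^+ .
\]
These functions are disjoint and lie between $0$ and $\varphi$. Theorem~\ref{thm:persist}
on $[t,1]$ gives $\norm{w_k(t)}\ge\varepsilon-\varepsilon^2/4$. Since
$\varphi\wedge e^Ku\le v_k+2e^K\varphi/N$, estimate \eqref{eq:mass} gives
$\norm{v_k(t)}\ge\varepsilon^2/8$. Next,
$v_k=\varphi-\frac1N\big[((N+1)\varphi-N^ku)^+-w_k\big]$. So \eqref{eq:en2} and
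\eqref{eq:mono} show that
\[
 \int_0^1\big(\norm{v_k}_V^2+\norm{w_k}_V^2\big)\dd t\le C_1,\qquad
 -\int_0^1\fra(t,v_k,w_k)\dd t\le\frac{C_1}N,
\]
with $C_1$ independent of $g,k,N$. Finally, $\varphi-v_k-w_k$ lies between $0$ and
$\varphi\wedge N^ku$, and it vanishes where $N^ku\ge(N+1)\varphi$. Hence
$\sum_k(\varphi-v_k-w_k)^2\le4\varphi^2$, and for some $k$ we have
$\int_0^1\norm{\varphi-v_k-w_k}^2\dd t\le4/N$.

On a set of times of measure at least $\frac12$, both $\norm{v_k}_V^2$ and
$\norm{w_k}_V^2$ are at most $2C_1$. There \eqref{eq:irr} applies, with the number
$\eta$ that belongs to $\min\{\varepsilon^2/8,(2C_1)^{-1/2}\}$. Integration gives
$\eta/2\le2N^{-1/2}+C_1/N$, which bounds $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
a) \emph{An invariant cone.} For $g\in H_+$ let
\[
 \ell(g)=\max\{\delta\ge0:\norm{(\delta\varphi-g)^+}\le\delta/4\}.
\]
The inequality in the braces holds exactly for $0\le\delta\le\ell(g)$. So the sets
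$\{\ell\ge\delta\}$ are closed and convex. Also $\ell$ is positively homogeneous, and
$\ell(g)\le\frac43\norm g$ with equality for $g=\varphi$. If $\ell(g_i)\ge1$ for
$i=1,2,3$, then $\norm{\varphi\wedge g_1\wedge g_2\wedge g_3}\ge\frac14$. Hence
\begin{equation}\label{eq:overlap}
 (g_1\wedge g_2\mid g_3)\ge\tfrac1{16}\min\{\ell(g_1),\ell(g_2)\}\,\ell(g_3)\qquad(g_i\in H_+).
\end{equation}
If $\ell(g)=1$, then $\norm{g\wedge\varphi}\ge\frac34$. So Lemma~\ref{lem:spread} gives
\begin{equation}\label{eq:fill}
 \Big\lVert\Big(\varphi-\frac{Tg}{\delta(\varepsilon)\ell(g)}\Big)^+\Big\rVert\le\varepsilon
 \qquad(0<\varepsilon\le\tfrac14,\ \ell(g)>0).
\end{equation}
In particular $\ell(Tg)\ge\delta_0\ell(g)$ with $\delta_0=\delta(\frac14)$. For
$g\in H_+\cap B_H$ we have
$(g\mid\varphi)=(g\wedge\varphi\mid g\vee\varphi)\le2\norm{g\wedge\varphi}$. Thus
Lemmas~\ref{lem:smooth} and~\ref{lem:spread} provide $c(\varepsilon)>0$ such that
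\begin{equation}\label{eq:large}
 g\in H_+\cap B_H\text{ and }\norm{Tg}\ge\varepsilon\quad\text{imply}\quad\ell(Tg)\ge c(\varepsilon).
\end{equation}
Put $\kappa=\max\{1,2/c(\delta_0/2)\}$. As $T$ is a contraction, \eqref{eq:large} gives
$\norm{Tg}\le\frac{\delta_0}2\norm g+\frac\kappa2\ell(Tg)$ for $g\in H_+$. It follows
that
\[
 \Cone=\{g\in H_+:\norm g\le\kappa\ell(g)\}
\]
contains $\varphi$ and is invariant under every $T$. On $\Cone$ we have
$c_1\norm g\le\norm{Tg}\le\norm g$ with $c_1=3\delta_0/(4\kappa)$.

b) \emph{Construction of $p$ and $q$.} Let $k\in\Z$. For large $n$ the functions
$U(k,-n)\varphi/\norm{U(0,-n)\varphi}$ lie in $\Cone$, with norms between
$c_1^{\abs k}$ and $c_1^{-\abs k}$. Along a diagonal subsequence they converge weakly
to some $p_k$, and their norms converge to some $\rho_k>0$. Then $\norm{p_k}\le\rho_k$
and $\ell(p_k)\ge\rho_k/\kappa$, so $0\ne p_k\in\Cone$. With $T_k=U(k+1,k)$ we have
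$p_{k+1}=T_kp_k$. In the same way we find $0\ne q_k\in\Cone$ with $q_k=T_k^*q_{k+1}$.

The number $(p_k\mid q_k)$ does not depend on $k$ and is positive by
\eqref{eq:overlap}. We normalize it to $1$. Then \eqref{eq:overlap} gives
\begin{equation}\label{eq:pq}
 1\le\norm{p_k}\norm{q_k}\le16\kappa^2 .
\end{equation}
For $t\in[k,k+1]$ put $p(t)=U(t,k)p_k$ and $q(t)=U(k+1,t)^*q_{k+1}$. Their norms are
comparable to $\norm{p_k}$ and $\norm{q_k}$, which gives the bounds on $p$ and $q$ in
the theorem. By \eqref{eq:fill} all $p_k$ and $q_k$ are strictly positive a.e. By
Theorem~\ref{thm:smp} so are $p(t)$ and $q(t)$.

c) \emph{Contraction.} Let $j\in\Z$, $(g_j\mid q_j)=0$ and $g_k=U(k,j)g_j$ for
$k\ge j$. Put
\[
 N_k=(\abs{g_k}\mid q_k),\qquad B_k=\norm{g_k}\norm{q_k}\ge N_k .
\]
By \eqref{eq:fill}, applied to $q_k=T_k^*q_{k+1}$,
\[
 (\abs{g_k}\mid\varphi)\le\varepsilon\norm{g_k}
 +\frac{\kappa N_k}{\delta(\varepsilon)\norm{q_{k+1}}}\qquad(0<\varepsilon\le\tfrac14).
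\]
We insert this into the estimate
$\norm{g_{k+1}}\le\frac{c_1}4\norm{g_k}+\lambda(\abs{g_k}\mid\varphi)$ of
Lemma~\ref{lem:smooth}, and choose $\varepsilon$ with $\lambda\varepsilon\le c_1/4$.
Since $c_1\norm{q_{k+1}}\le\norm{q_k}$, we obtain
\begin{equation}\label{eq:DF}
 B_{k+1}\le\tfrac12B_k+C_2N_k .
\end{equation}
On the other hand,
\[
 N_{k+1}=N_k-2(T_kg_k^+\wedge T_kg_k^-\mid q_{k+1})\le N_k .
\]
If $N_k\le B_k/(4C_2)$, then $B_{k+1}\le\frac34B_k$. Suppose that $N_k>B_k/(4C_2)$.
From $(g_k\mid q_k)=0$ we get $(T_kg_k^\pm\mid q_{k+1})=N_k/2$, and hence
$\norm{T_kg_k^\pm}\ge c_1\norm{g_k}/(8C_2)$. By \eqref{eq:large}, both
$\ell(T_kg_k^\pm)$ are at least a constant times $\norm{g_k}$. Now
\eqref{eq:overlap} shows that $N_{k+1}\le N_k-c_2B_k$ with a constant $c_2>0$.

Put $\beta=c_2/C_2$ and $G_k=N_k+\beta B_k$. In both cases, using \eqref{eq:DF},
\[
 G_{k+1}\le G_k-\frac\beta4B_k\le\Big(1-\frac\beta{4(1+\beta)}\Big)G_k=:e^{-\nu}G_k .
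\]
Thus $B_k\le Ce^{-\nu(k-j)}B_j$. In view of \eqref{eq:pq}, this is \eqref{eq:sep} for
integer times and $g\perp q(s)$. It extends to real times, because $U$ is contractive
and the norms of $p$ are comparable on intervals of length one. For general $g$ we
apply it to $g-(g\mid q(s))p(s)$.

d) \emph{Uniqueness.} Let $u\ge0$ be a non-zero solution on $\R$ with at most
exponential growth at $-\infty$. Then there are $\varepsilon>0$ and integers
$s_n\to-\infty$ with $\norm{u(s_n)}\ge\varepsilon\norm{u(s_n-1)}>0$. By
\eqref{eq:large}, $\ell(u(s_n))\ge c(\varepsilon)\norm{u(s_n)}$. The number
$m=(u(t)\mid q(t))$ does not depend on $t$. By \eqref{eq:pq} and \eqref{eq:overlap},
\[
 \norm{u(s_n)}/\norm{p(s_n)}\le\norm{u(s_n)}\norm{q(s_n)}\le16\kappa m/c(\varepsilon).
\]
Apply \eqref{eq:sep} with $s=s_n$ and $g=u(s_n)$, and let $n\to\infty$. We obtain $u=mp$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
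\section{Illustrating examples}\label{sec:ex}

\emph{Rough domains and critical coefficients.}
Let $\Omega\subset\R^d$ be open and connected. Let $V$ be a closed subspace of
$H^1(\Omega)$ which contains $H_0^1(\Omega)$ and is stable under $v\mapsto v^+$.
Consider
\begin{equation}\label{eq:div}
 \fra(t,v,w)=\int\big(A\nabla v\cdot\nabla w+(b\cdot\nabla v)w+v(c\cdot\nabla w)+mvw\big)\dd\mu
\end{equation}
with Lebesgue measure $\mu$ and real measurable coefficients depending on $(t,x)$. We
require only that the integrals converge absolutely and that $\fra$ is bounded and
$H$-elliptic. Then $\fra(t,v^+,v^-)=0$. If $\1_SV\subset V$, then
$\1_S\in H^1_{\mathrm{loc}}(\Omega)$, and so $S$ is trivial. Hence $U(t,s)$ is
positivity improving for $s<t$, and Theorem~\ref{thm:sep} applies whenever $V$ is
compactly embedded. This includes Dirichlet conditions on any domain of finite
measure, and Neumann or mixed conditions on bounded domains with merely continuous
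boundary.

Let $d\ge3$, $V=H^1_0(\Omega)$, and let $A$ be bounded and uniformly elliptic. By
Hardy's inequality we may take
\[
 \abs b^2+\abs c^2+\abs m\le\varepsilon\abs{x-\xi(t)}^{-2}
\]
with $\varepsilon$ small and an arbitrary measurable path $\xi$. For such equations
Harnack's inequality fails, since positive solutions can vanish or blow up at the pole.

\medskip\noindent
\emph{Non-symmetric jump operators.}
Let $\Omega$ be bounded and open, let $0<\beta<1$, and let $V$ consist of the functions
in $H^\beta(\R^d)$ which vanish outside $\Omega$. Let $\fra$ be any form on $V$ such
that, for some $c>0$,
\[
 \fra(t,v,w)\le-c\int_\Omega v\dd x\int_\Omega w\dd x\qquad(v,w\in V_+,\ v\wedge w=0).
\]
For a form with a jump kernel this holds if the kernel is at least $c$ on
$\Omega\times\Omega$. Nothing is required of the antisymmetric part of the kernel
beyond boundedness and $H$-ellipticity of $\fra$. The embedding is compact, which gives
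\eqref{eq:UI}. We can choose $\varphi$ bounded, and then \eqref{eq:irr} holds with
$\eta=c\varepsilon^4/\norm\varphi_\infty^2$. So (B) is satisfied.

\medskip\noindent
\emph{Diffusions in infinite dimensions.}
Let $\mu$ be the standard Gaussian measure on $\R^\N$, and let $V$ be the Gaussian
Sobolev space, with $\norm v_V^2=\int(v^2+\abs{\nabla v}_{\ell^2}^2)\dd\mu$. The
embedding into $H$ is not compact. Define $\fra$ by \eqref{eq:div} with bounded
measurable coefficients, where $b,c$ take values in $\ell^2$ and the operators
$A(t,x)$ on $\ell^2$ are uniformly coercive. Again $\fra(t,v^+,v^-)=0$.

Take $\varphi=1$. Gross' inequality $\int v^2\log(v^2/\norm v^2)\dd\mu\le2\norm v_V^2$
\cite{Gro75} implies \eqref{eq:UI}. To check \eqref{eq:irr}, let $v,w$ be as in (B)
and put $h=3v^2-2v^3$. Then $\int h\dd\mu\ge\varepsilon^2$, and $h$ vanishes on the set
$\{w>0\}$, which has measure at least $\varepsilon^2$. We use the Gaussian Poincar\'e
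inequality in $L^1$ \cite{Pis86} for the second step below, and $v(1-v)\le1-v-w$ for
the third:
\[
 \varepsilon^4\le\int\Big\lvert h-\int h\dd\mu\Big\rvert\dd\mu
 \le C\int\abs{\nabla h}_{\ell^2}\dd\mu\le\frac{6C}\varepsilon\norm{1-v-w}.
\]
So (B) holds, and Theorem~\ref{thm:sep} provides a time-dependent ground state with a
gap. The same argument on $\R^d$ with Gaussian measure gives a gap which is
independent of the dimension: the proof in case (B) uses the space only through
$\norm\varphi_V$ and the constants in \eqref{eq:UI} and \eqref{eq:irr}.

\end{document}
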